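\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal{K}}

\title{A direct proof of the Torelli theorem for\\ symplectic log Calabi-Yau divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Min and Ning showed, building on work of Li and Mak, that a symplectic log
Calabi-Yau divisor in a rational surface is determined by its homological data.
We give a shorter proof. One argument with M\"obius transformations replaces the
classification of minimal models and the isotopy theorems for symplectic tori.
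Inflation along the divisor and along exceptional spheres replaces the general
theory of relative inflation. The bijection between toric divisors and toric
actions follows.
\end{abstract}

\tableofcontents

\section{Introduction}

Rational surfaces with an anticanonical cycle satisfy Torelli theorems
(\cite{Lo}, \cite{GHK}, \cite{Fr}). Their symplectic counterparts were
classified up to deformation by Li and Mak \cite{LM}, and Li, Min and Ning
\cite{LMN} turned this classification into a symplectic Torelli theorem. That
theorem is the basis of their counting results, and it has since been applied to
weighted projective planes \cite{LN2} and to mirror symmetry \cite{Va}. The
purpose of this paper is to prove it directly.

\subsection{Isotopy classes of log Calabi-Yau divisors}

Let $(X,\omega)$ be a symplectic rational surface. We identify homology with
cohomology by Poincar\'e duality. A \textbf{symplectic log Calabi-Yau divisor}
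is a connected union $D=\bigcup C_i$ of closed embedded symplectic surfaces,
meeting transversally, positively and without triple points, such that
$\sum[C_i]=c_1(X,\omega)$. It is \textbf{orthogonal} if all its intersections
are $\omega$-orthogonal. The following is \cite[Theorem 1.2]{LMN}.

\begin{theorem}\label{thm:main}
For symplectic log Calabi-Yau divisors $D=\bigcup C_i$ and $D'=\bigcup C_i'$ in
$(X,\omega)$, the following are equivalent, up to renumbering the components.
\begin{enumerate}
\item[(1)] \textbf{Strict deformation equivalence.} A smooth family of such
divisors in $(X,\omega)$ joins $D$ to the image of $D'$ under a
symplectomorphism.
\item[(2)] \textbf{Strict homological equivalence.} An orientation-preserving
diffeomorphism fixes $[\omega]$ and sends each $[C_i]$ to $[C_i']$.
\item[(3)] \textbf{Strict $H^2$-automorphism.} An isometry of $H^2(X;\Z)$ fixes
$[\omega]$ and sends each $[C_i]$ to $[C_i']$.
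\end{enumerate}
Every equivalence class contains an orthogonal divisor. Two orthogonal divisors
are equivalent if and only if a symplectomorphism carries one to the other.
\end{theorem}

\subsection{Relation with the earlier proof}

In \cite{LMN} the implication $(3)\Rightarrow(2)$ comes from the description of
the homological action of diffeomorphisms in \cite{LiLi}, and
$(2)\Rightarrow(1)$ is quoted from \cite{LM}. The proof in \cite{LM} develops a
calculus of marked divisors, reduces to a list of minimal models, and treats
these in turn, using isotopy theorems for symplectic tori (see \cite{ST}). It
then needs the relative inflation theorem of McDuff and Opshtein
\cite[Theorem 1.2.12]{MO}, which rests on families of nodal curves of arbitrary
genus for nongeneric almost complex structures.

We keep the outline of \cite{LM}: blow down, treat the smallest surfaces, and
inflate. We use none of the results just listed. Two observations take their
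place.
\begin{itemize}
\item In a ruled surface, $D$ cuts two points on a general fiber. An auxiliary
\emph{smooth} section supplies a third, and three points determine a M\"obius
transformation. This identifies any two matching divisors, tori and cycles alike
(Proposition \ref{prop:ruled}).
\item When $b_2\ge3$, the class $[\omega]$ is interior to the cone spanned by
the components of $D$ and the exceptional spheres meeting $D$ once (Lemma
\ref{lem:cone}). These curves survive every deformation, so we never have to
inflate along anything else.
\end{itemize}
Beyond textbook material, the input consists of four standard facts about
rational surfaces, stated in Section \ref{sec:facts}. Seiberg--Witten theory
enters only through them, and none of them involves a divisor.

Several devices are borrowed. Adding a large area form from the base is
Thurston's trick \cite{Th}. Inflation along one curve is due to Lalonde and
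McDuff (\cite{LaM}, \cite{M3}), and for negative curves to Li and Usher
\cite{LU}. Alternating between several curves appears in \cite{Zh} and
\cite{LN1}. Lemma \ref{lem:cone} is a symplectic analogue of the description of
the effective cone in \cite[Section 1.2]{EF}. Lemmas \ref{lem:orth},
\ref{lem:moser}, \ref{lem:blowup} and \ref{lem:spheres} are versions of
\cite[Lemma 2.3]{Go}, \cite[Section 2.1]{LMN}, \cite[Section 2]{LM} and
\cite[Theorem 1.2.7(iii)]{MO} respectively, and we include their proofs.

\subsection{Toric actions}

A divisor $D$ with $k$ components is \textbf{toric} if $12-k-[D]^2=0$. Two toric
actions are \textbf{equivalent} if they differ by a symplectomorphism and an
automorphism of the torus. In Section \ref{sec:toric} the same induction gives
\cite[Theorem 1.5]{LMN}.

\begin{theorem}\label{thm:toric}
Taking the preimage of the boundary of the moment polygon gives a bijection from
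equivalence classes of toric actions on $(X,\omega)$ to equivalence classes of
toric symplectic log Calabi-Yau divisors.
\end{theorem}

\section{Pairs and operations}

\subsection{Matchings and deformations}

Blowing down can create a component with a double point, so we widen the
definitions. From now on a \textbf{divisor} is a closed immersed symplectic
surface whose only multiple points are positive transverse double points, called
\textbf{nodes}. A \textbf{pair} $(X,\omega,D)$ is a closed simply connected
symplectic $4$-manifold with a connected divisor in the class $c_1$. The pair is
\textbf{simple} if every component is embedded. By adjunction, a component of
genus $g$ contains exactly $2-2g$ branches at nodes. Hence $D$ is an embedded
torus or a cycle of one or more spheres.

A \textbf{matching} from $(X,\omega,D)$ to $(X',\omega',D')$ consists of
\begin{itemize}
\item bijections between the components, the nodes and the branches at nodes,
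preserving incidence;
\item an isometry $\gamma:H_2(X;\Z)\to H_2(X';\Z)$ with
$\gamma[\omega]=[\omega']$, sending the class of each component to that of the
corresponding one.
\end{itemize}
In particular $\gamma$ preserves $c_1$, and corresponding components have the
same genus.

A \textbf{deformation} between two pairs is a diffeomorphism
$\phi:(X,D)\to(X',D')$ together with a path of symplectic forms $\omega_t$ from
$\omega$ to $\phi^*\omega'$, for all of which $D$ is a divisor. By isotopy
extension, any smooth family of pairs gives a deformation. It is
\textbf{strict} if $[\omega_t]$ is constant, and it \textbf{realizes} a matching
if $\phi$ induces that matching. We will prove Theorem \ref{thm:main} in the
following form.

\begin{theorem}[Torelli theorem]\label{thm:torelli}
Every matching between simple pairs is realized by a strict deformation. If both
pairs are orthogonal, it is induced by a symplectomorphism taking $D$ to $D'$.
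\end{theorem}

\subsection{Facts on rational surfaces}\label{sec:facts}

We use freely the basic constructions of \cite{MS1}, and from \cite{MS2}
positivity of intersections, adjunction, generic transversality and Gromov
compactness for spheres. An \textbf{exceptional class} is the class of an
embedded symplectic sphere of square $-1$. Let $(X,\omega)$ be closed and simply
connected with $c_1\cdot[\omega]>0$, as it is for every pair.

\begin{enumerate}
\item[(F1)] $(X,\omega)$ is a standard $\CP^2$ or $S^2\times S^2$, or a
symplectic blow-up of one of them (\cite{Liu}, \cite{OO}, \cite{LaM}). Suppose
$b_2=2$, and let $F$ have least area among the classes with $F^2=0$ and
$c_1\cdot F=2$. For every tame $J$, the $J$-spheres in class $F$ are the fibers
of a smooth bundle $\pi:X\to S^2$ (\cite{Gr}, \cite{M1}, \cite{AM}).

\item[(F2)] The set of exceptional classes is invariant under deformation of
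$\omega$. Each contains an embedded $J$-sphere for a dense set of tame $J$, and
hence a stable $J$-curve of genus zero for every tame $J$. If $b_2\ge3$, there
are exceptional classes of least area, and they contain embedded $J$-spheres for
\emph{every} tame $J$ (\cite[Lemmas 1.2, 2.1, 2.2]{Pi}).

\item[(F3)] A simple $J$-sphere can be perturbed, together with $J$, to an
immersed one \cite{M2}. An immersed $J$-sphere with $c_1\ge1$ is regular
\cite{HLS}.

\item[(F4)] A class $e$ with $e^2=-1$, $c_1\cdot e=1$ and $\omega(e)>0$ is a sum
of classes of symplectic surfaces, of which those with negative square are
exceptional spheres. This is Taubes' theorem \cite{Ta} for generic $J$. It
applies by wall crossing \cite{LL}, since $-c_1-e$ has negative area.
\end{enumerate}

\begin{lemma}\label{lem:least}
If $b_2\ge3$, a matching sends each exceptional class of least area to an
exceptional class of least area.
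\end{lemma}

\begin{proof}
Let $\delta,\delta'$ be the two least areas, and let $E$ be exceptional of area
$\delta$. Decompose $\gamma E$ by (F4). Since $(\gamma E)^2<0$, one summand is
exceptional, so $\delta'\le\delta$. By symmetry $\delta'=\delta$, so there is no
other summand.
\end{proof}

\subsection{Orthogonality and symplectomorphisms}

Near a node we use coordinates $(x,y)\in\R^2\times\R^2$ in which the branches
are the two axes.

\begin{lemma}\label{lem:orth}
Let $S$ be a divisor for each form of a path $\omega_t$. The path can be
homotoped, by adding exact forms supported near a given node and keeping $S$ a
divisor, until $S$ is orthogonal at that node for all $t$. Forms for which this
already holds are unchanged.
\end{lemma}

\begin{proof}
At the node write $\omega_t=\tau_t+\beta_t$, where
$\beta_t=\sum b_{ij}(t)\,dx_i\wedge dy_j$ is the mixed part. We have
$(\tau_t+s\beta_t)^2=\tau_t^2+s^2\beta_t^2$. This is positive at $s=1$, and also
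at $s=0$ because the node is positive. So it is positive for all $s\in[0,1]$.

Let $\xi_t=\sum b_{ij}(t)\,x_i\,dy_j$. Take a radial cutoff $\chi$ with values
in $[0,1]$, equal to $1$ near $0$, supported in $\{r<\varepsilon\}$, and with
$|r\chi'|\le\varepsilon$. On its support
\[
\omega_t-s\,d(\chi\xi_t)=\tau_t+(1-s\chi)\beta_t+O(\varepsilon),
\]
which is symplectic for small $\varepsilon$. The restriction to $S$ is
unchanged, since $\xi_t$ restricts to zero on both axes. At $s=1$ the node is
orthogonal.
\end{proof}

An orthogonal divisor is holomorphic for some tame $J$, also in families: along
the divisor choose $J$ to preserve the tangent planes and their symplectic
complements, and then extend.

\begin{lemma}\label{lem:moser}
In a strict deformation between orthogonal pairs, $\phi$ is isotopic to a
symplectomorphism through diffeomorphisms $(X,D)\to(X',D')$.
\end{lemma}

\begin{proof}
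By Lemma \ref{lem:orth}, assume $D$ is orthogonal for all $t$. Write
$\dot\omega_t=d\alpha_t$ with $\alpha_t$ zero at the nodes. The choices below
are smooth in $t$, which we suppress. Along each branch $C$, let $\nu$ be the
covector field that vanishes on $TC$ and equals $\alpha$ on the symplectic
complement $TC^\perp$. We seek a function $f$ with $f|_D=0$ and $df=\nu$ along
each branch. Local solutions patch by a partition of unity, and they clearly
exist away from the nodes.

At a node, write $\nu=g(x)\cdot dy$ on $\{y=0\}$ and $\nu=h(y)\cdot dx$ on
$\{x=0\}$. Then $g(0)=h(0)=0$, and $dg(0)$, $dh(0)$ are the two matrices of
mixed first derivatives of $\alpha$. By orthogonality, $d\alpha=\dot\omega$ has
no mixed part at the node, so $dg(0)=dh(0)^T=:M$. Thus
\[
f=g(x)\cdot y+h(y)\cdot x-(Mx)\cdot y
\]
is a solution. Now $\alpha-df$ vanishes on every $TC^\perp$. Its Moser vector
field is therefore tangent to every branch, and the flow preserves $D$.
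\end{proof}

\subsection{Blowing up and down}\label{sec:operations}

Let $Z$ be a point or an embedded component of an orthogonal divisor. By the
Darboux--Weinstein theorem, a symplectic identification of $TX|_Z$ with the
linear model extends to a standard neighborhood of $Z$. This holds for paths,
with prescribed neighborhood germs at the two ends. We may take the branches
through a point $Z$ to be tangent to coordinate axes. The branches crossing a
component $Z$ are automatically tangent to normal fibers.

In either case each branch is the graph of a function vanishing to second order.
Cutting off this function near the origin is a $C^1$-small isotopy, after which
the branch coincides with its axis or fiber near $Z$. We call this
\textbf{straightening}. It is a strict deformation, it works in families, and it
does not move a branch that is already straight.

A symplectic ball in a pair $(\bar X,\bar\omega,\bar D)$ is \textbf{adapted} if
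the preimage of $\bar D$ in a slightly larger ball consists of one or two
complex coordinate axes. Blow it up, with exceptional sphere $E$. Let $D$ be the
proper transform of $\bar D$ in the first case, and the proper transform
together with $E$ in the second. These are the \textbf{non-toric} and
\textbf{toric} blow-ups. Both give pairs, with
\begin{equation}\label{eq:blowup}
H_2(\bar X)=E^\perp,\qquad c_1=\bar c_1-E,\qquad
[\omega]=[\bar\omega]-\omega(E)E .
\end{equation}

Conversely, let $(X,\omega,D)$ be a pair with $b_2\ge3$, and let $E$ be an
exceptional class of least area. Make $D$ orthogonal and $J$-holomorphic, and
represent $E$ by an embedded $J$-sphere using (F2). If a component has class
$E$, it is this sphere. Otherwise $E\cdot[D]=1$ shows that the sphere meets $D$
once, transversally and away from the nodes. Make $D\cup E$ orthogonal and
straighten along $E$, placing the two nodes at the poles of $E\cong\CP^1$ in the
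first case. Thus, after a strict deformation, \emph{the pair is a toric or
non-toric blow-up with exceptional class $E$}.

\begin{lemma}\label{lem:blowup}
Given a deformation between two pairs, take an adapted ball in each, centered at
corresponding nodes or at non-nodal points of corresponding components. Then the
two blow-ups are joined by a deformation that extends the correspondence of
homology classes, components and branches, and matches the exceptional spheres.
\end{lemma}

\begin{proof}
If the center is a node, make it orthogonal for all $t$ by Lemma \ref{lem:orth},
and order the coordinates of the two balls so that the branches correspond.
Otherwise join the two centers by a path in the component that avoids the nodes.
The symplectic frames adapted to the branches form a copy of the connected group
$Sp(2,\R)\times Sp(2,\R)$. So the germs of the two balls are joined by a path of
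Darboux charts whose axes are tangent to the branches. Straightening gives a
path of small adapted balls. Now shrink the first ball, follow this path, and
expand to the second ball. Blowing up throughout gives a smooth family of pairs.
\end{proof}

\section{Ruled models and deformation classes}

In this section the class of the symplectic form is allowed to vary along a
deformation, and pairs need not be simple.

\begin{proposition}\label{prop:ruled}
Every matching between pairs with $b_2=2$ is realized by a deformation.
\end{proposition}

\begin{proof}
Take $F$ as in (F1). The class $F'=\gamma F$ has the same defining property in
$X'$. Make $D$ orthogonal and $J$-holomorphic, and let $\pi:X\to S^2$ be the
fibration in class $F$. Orient the base compatibly with the fibers and with $X$.
By positivity of intersections, $D$ is the union of some fibers, called
\textbf{vertical components}, and a curve $B$ that meets every fiber twice,
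counted with multiplicity. The normalization $\tilde B$ is an oriented double
cover of $S^2$, branched where $B$ is tangent to a fiber. Do the same in $X'$.

\smallskip
\emph{Step 1: a third point on each fiber.}
Choose a smooth section $\Sigma$ of $\pi$, transverse to $B$, such that
$\Sigma\cap B$ avoids every fiber that is tangent to $B$ or contains a node of
$D$. It need not be symplectic. Every class meeting $F'$ once contains a smooth
section, so we can choose $\Sigma'$ in the same way in the class
$\gamma[\Sigma]$. A homotopy of a section over a small disc creates two
intersection points of opposite signs with any chosen component of $B$. We may
therefore assume that $\Sigma$ and $\Sigma'$ have the same numbers of positive
and of negative intersections with corresponding components of $B$ and $B'$.

\smallskip
\emph{Step 2: local models.}
Call a point of $S^2$ \textbf{special} if its fiber meets $B\cup\Sigma$ in fewer
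than three points. Near such a point we find an oriented coordinate $z$ on the
base, and a fiber coordinate $w\in\CP^1$ that is holomorphic on each fiber,
giving one of the following models:
\[
\begin{array}{lll}
\text{(a) a tangency:} & B=\{w^2=z\}, & \Sigma=\{w=\infty\};\\
\text{(b) a node of $B$:} & B=\{w=\pm z\}, & \Sigma=\{w=\infty\};\\
\text{(c) a point of $\Sigma\cap B$:} & B=\{w=0,\infty\}, &
\Sigma=\{w=z\}\text{ or }\{w=\bar z\}.
\end{array}
\]
In (b), put $\Sigma$ at $\infty$ and translate $w$ so that the branches are
$w=\pm f$. The node is transverse and positive, so $f$ is an oriented coordinate
on the base, and we set $z=f$. In (c), put the sheets of $B$ at $0$ and
$\infty$, so that $\Sigma=\{w=f\}$ with $f(0)=0$. Set $z=f$ or $z=\bar f$
according to the sign of the intersection.

In (a), put $\Sigma$ at $\infty$ and the tangency at $w=0$, and choose $z$ with
$dz$ complex linear at the tangency. Then $B=\{z=f(w)\}$. Here two embedded
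$J$-curves meet with multiplicity two, so $f=cw^2+O(|w|^3)$ with $c\neq0$. Cut
off the remainder near $w=0$. This $C^1$-small isotopy of $B$ changes $df$ by
$O(|w|^2)$, so it creates no new tangency. Rescaling $z$ gives (a). From now on
we use $J$ only on the fibers.

\smallskip
\emph{Step 3: matching the double covers.}
Mark the following points of $\tilde B$: the branch $w=z$ at each node of $B$,
each point of $\Sigma\cap B$, and one of the two nodes on each vertical
component. They lie over distinct unbranched values. The matching and Step 1
pair them with marked points of $\tilde B'$ of the same kind and sign, on
corresponding components. In model (b) we replace $z'$ by $-z'$ if necessary.

Corresponding components have the same genus, so by Riemann--Hurwitz the two
double covers have equally many branch points. Hence they are isomorphic, by a
homeomorphism $\tilde h:\tilde B\to\tilde B'$ that respects the components and
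covers an orientation-preserving diffeomorphism $h$ of $S^2$. Each component of
$\tilde B'$ stays connected when finitely many points are removed. So we can
push the images of the marked points to their partners, one at a time, by
lifting isotopies of $S^2$ that fix the branch values and the values already
treated. A last isotopy makes $h$ the identity in the coordinates $z,z'$ near
each special point.

\smallskip
\emph{Step 4: the deformation.}
Over a non-special point $b$, let $\phi:\pi^{-1}(b)\to\pi'^{-1}(h(b))$ be the
unique biholomorphism that agrees with $\tilde h$ on $B$ and takes $\Sigma$ to
$\Sigma'$. It depends smoothly on $b$. In model (a) it is
$(z,w)\mapsto(z,\pm w)$, and in models (b) and (c) it is the identity. So $\phi$
extends to an orientation-preserving diffeomorphism $(X,D)\to(X',D')$ inducing
the given bijections. It induces $\gamma$ because $F$ and $[\Sigma]$ form a
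basis of $H_2(X;\Z)$.

Let $\sigma$ be the pullback by $\pi$ of an area form on $S^2$. Then
$\sigma^2=0$, $\sigma$ is nonnegative on $D$, and $\alpha\wedge\sigma>0$ for
every $2$-form $\alpha$ that is positive on the fibers. Both $\omega$ and
$\phi^*\omega'$ are positive on the fibers and on $D$. Since
$(\alpha+K\sigma)^2=\alpha^2+2K\alpha\wedge\sigma$, for large $K$ the three
straight segments
\[
\omega\ \longrightarrow\ \omega+K\sigma\ \longrightarrow\
\phi^*\omega'+K\sigma\ \longrightarrow\ \phi^*\omega'
\]
consist of symplectic forms that are positive on $D$.
\end{proof}

\begin{proposition}\label{prop:deformation}
Every matching between pairs with $b_2\ge2$ is realized by a deformation.
\end{proposition}

\begin{proof}
We induct on $b_2$, starting from Proposition \ref{prop:ruled}. For $b_2\ge3$,
take an exceptional class $E$ of least area. By Lemma \ref{lem:least} and
Section \ref{sec:operations}, we may assume that the pairs are blow-ups with
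exceptional classes $E$ and $\gamma E$. The homology classes determine whether a
blow-up is toric and, if it is not, on which component it is centered. So by
\eqref{eq:blowup} the matching descends to the blow-downs, with the two centers
at corresponding nodes or on corresponding components. Apply the inductive
hypothesis and Lemma \ref{lem:blowup}.
\end{proof}

\section{Inflation and the Torelli theorem}

\subsection{Non-toric classes and the symplectic class}

Call an exceptional class \textbf{non-toric} if it pairs nonnegatively with
every component of $D$. By (F2), this notion is invariant under deformation.

\begin{lemma}\label{lem:spheres}
Let $(X,\omega_t,D)$ be a path of orthogonal pairs, and let $e$ be a non-toric
class. There is a smooth family of embedded $\omega_t$-symplectic spheres $E_t$
in class $e$, each meeting $D$ once, transversally and positively. If such
spheres, orthogonal to $D$, are given at $t=0,1$, they can be taken as
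$E_0,E_1$.
\end{lemma}

\begin{proof}
Choose a path of tame $J_t$ making $D$ holomorphic, such that the given spheres,
if any, are holomorphic at the ends. Take the path generic away from $D$, keeping
the ends fixed if spheres are given. At the remaining times, the simple spheres
in a class $A$ that are not contained in $D$ form a parametrized moduli space of
dimension $2c_1\cdot A-1$. So they satisfy $c_1\cdot A\ge1$.

Fix such a time $t$ and a stable $J_t$-curve in class $e$. Since $e^2<0$, one of
its underlying simple spheres has a class $A$ with $e\cdot A<0$. This sphere is
not in $D$, because $e$ is non-toric. Hence $c_1\cdot A\ge1$. By (F3), $A$
contains a simple $J$-sphere for a nonempty open set of $J$. By (F2), $e$
contains an embedded $J$-sphere for one of these $J$. Positivity of
intersections forces $A=e$.

So $e$ contains a simple $J_t$-sphere $E_t$ for every $t$. It is embedded by
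adjunction, unique because $e^2<0$, and regular by (F3). Therefore it depends
smoothly on $t$. Finally, $e\cdot[D]=1$ gives the assertion about $E_t\cap D$.
\end{proof}

Let $\K\subset H_2(X;\R)$ be the convex cone spanned by the classes of the
components of $D$ and the non-toric classes. It contains $c_1=[D]$.

\begin{lemma}\label{lem:cone}
If $b_2\ge3$, then $[\omega]$ lies in the interior of $\K$.
\end{lemma}

\begin{proof}
Every class near $[\omega]$ contains a form near $\omega$, and this form defines
a pair with the same cone $\K$. So it is enough to prove $[\omega]\in\K$ for
every pair. Let $E$ be an exceptional class of least area $\delta$. We prove by
induction the stronger statement
\[
[\omega]-\delta c_1\in\K .
\]
Blow down $E$ as in Section \ref{sec:operations}, and use bars for the resulting
pair. By \eqref{eq:blowup},
\[
[\omega]-\delta c_1=[\bar\omega]-\delta\bar c_1 .
\]
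The class $E$ is a component or is non-toric, so $E\in\K$. Each component of
$\bar D$ has class $[C]+mE$, where $C$ is its proper transform and $m\ge0$ is
its multiplicity at the center of the ball. Exceptional classes of $\bar X$ are
exceptional in $X$ by (F2), and non-toric ones stay non-toric. Hence
$\bar\K\subset\K$. If $b_2\ge4$, then $\bar\delta\ge\delta$, and by induction
\[
[\bar\omega]-\delta\bar c_1
=([\bar\omega]-\bar\delta\bar c_1)+(\bar\delta-\delta)\bar c_1\in\K .
\]

Now let $b_2=3$. Make $\bar D$ holomorphic for a tame $J$, and take the ruling
of $\bar X$ in the class $F$ of (F1). The class $F-E$ of the proper transform of
a fiber is exceptional, so $\omega(F)\ge2\delta$. If the fiber through the
center of the ball lies in $\bar D$, then $F-E$ is the class of a component of
$D$. Otherwise this fiber meets each component of $\bar D$ with intersection
number at least $m$, so $F-E$ is non-toric. In both cases $F=(F-E)+E\in\K$.

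If $\bar X=S^2\times S^2$, let $G$ be the class of the other factor. Then
$\omega(G)\ge\omega(F)$, and
\[
[\bar\omega]-\delta\bar c_1
=\bigl(\omega(G)-\omega(F)\bigr)F+\bigl(\tfrac12\omega(F)-\delta\bigr)\bar c_1
\in\K .
\]
If $\bar X=\CP^2\#\overline{\CP}{}^2$, let $G$ be its exceptional class. Then
$\omega(G)\ge\delta$ and $\bar c_1=2G+3F$, so
\[
[\bar\omega]-\delta\bar c_1
=\bigl(\omega(F)-2\delta\bigr)G+\bigl(\omega(F)+\omega(G)-3\delta\bigr)F
\]
has nonnegative coefficients. It remains to check that $G\in\K$. Since
$G\cdot F=1$, a stable $J$-curve in class $G$ consists of $j\ge0$ fibers and a
sphere in class $G-jF$. If this sphere lies in $\bar D$, we are done. Otherwise
it meets all components nonnegatively, so $0\le\bar c_1\cdot(G-jF)=1-2j$. Then
$j=0$ and $G$ is non-toric.
\end{proof}

\subsection{From deformation to strict deformation}

\begin{lemma}\label{lem:inflate}
Let $(X,\omega_t,D)$ be a path of simple pairs, and let $v$ be the class of a
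component or a non-toric class. Let $s(t)\ge0$ be smooth, with $s(0)=s(1)=0$ and
$\omega_t(v)+s(t)v^2>0$. Then there is a path of pairs in the classes
$[\omega_t]+s(t)v$ with the same ends, up to strict deformations inducing the
identity matching.
\end{lemma}

\begin{proof}
Make $D$ orthogonal. Represent $v$ by the component $C$, or by the spheres
$C=E_t$ of Lemma \ref{lem:spheres}. Make $D\cup C$ orthogonal and straighten
along $C$. Suppressing $t$, near $C$ we have
\[
\omega=(1-\kappa\rho)\,\omega_C+d\rho\wedge\theta,\qquad
\kappa=v^2/\omega(v).
\]
Here $\omega_C$ is the pullback of $\omega|_C$ to the normal bundle,
$\rho=\pi r^2$, and $\theta$ is a connection form with fiber integral $1$ and
$d\theta=-\kappa\omega_C$. Take a nonincreasing cutoff $g(\rho)$ with small
support, equal to $1$ near $0$. The form $\eta=-d(g\theta)$ extends smoothly
over $C$ and is a Thom form, so $[\eta]=v$. Moreover
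\[
\omega+s\eta=(1-\kappa\rho+s\kappa g)\,\omega_C+(1-sg')\,d\rho\wedge\theta .
\]
Both coefficients are positive; for $\kappa<0$ this uses the hypothesis
$1+s\kappa>0$. So $\omega+s\eta$ is symplectic, and it is positive on $C$ and on
the normal fibers. Hence it is positive on $D$.
\end{proof}

\begin{proposition}\label{prop:strict}
If $b_2\ge3$, a matching between simple pairs that is realized by a deformation
is realized by a strict deformation.
\end{proposition}

\begin{proof}
Let $\omega_t$ be the path, with $[\omega_0]=[\omega_1]=a$. By Lemma
\ref{lem:cone}, $a$ is interior to the cone on finitely many generators
$v_1,\dots,v_r$ of $\K$. So the $v_i$ span $H_2(X;\R)$, and $a=\sum\lambda_iv_i$
with all $\lambda_i>0$. Write $a-[\omega_t]=\sum y_i(t)v_i$, with $y_i$ smooth
and zero at $t=0,1$. For large $N$ the functions $s_i=y_i+Nt(1-t)\lambda_i$ are
nonnegative, and
\[
[\omega_t]+\sum s_i(t)v_i=\bigl(1+Nt(1-t)\bigr)a .
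\]
Each $v_i$ has positive area in the classes $[\omega_t]$ and $a$. Its area
therefore has a uniform positive lower bound on the segments joining
$[\omega_t]$ to $(1+Nt(1-t))a$, for $t\in[0,1]$.

Apply Lemma \ref{lem:inflate} to $v_1,\dots,v_r$ in turn, with the functions
$s_i/M$, and repeat this round $M$ times. Every intermediate class lies within
$O(1/M)$ of the corresponding segment. So for large $M$ all the $v_i$ keep
positive area, which is exactly the hypothesis of that lemma. Dividing the final
path by $1+Nt(1-t)$ makes its class constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
The second assertion follows from the first by Lemma \ref{lem:moser}. For
$b_2\ge3$, the first is given by Propositions \ref{prop:deformation} and
\ref{prop:strict}.

For $b_2=2$, and then for $b_2=1$, we use the case of $b_2+1$. Make both pairs
orthogonal. After straightening, perform small non-toric blow-ups of equal size
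on corresponding components. The matching extends to the blow-ups, and a strict
deformation realizes it there. By Lemmas \ref{lem:orth} and \ref{lem:spheres},
the two exceptional spheres are joined by a family $E_t$, which we may take
orthogonal to the divisor.

The symplectic identifications of $TX|_{E_t}$ with the linear model form a
connected space, since $\mathrm{Symp}(S^2)$ and $\mathrm{Map}(S^2,Sp(2,\R))$ are
connected. So the $E_t$ have a path of standard neighborhoods joining those
given by the two blow-ups. Straighten and blow down for all $t$. The divisor
closes up across each ball as a complex line, and we obtain a strict deformation
between the original pairs that realizes the matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate. An isometry as
in (3) is part of a matching, because $[C_i]\cdot[C_j]$ counts the nodes on
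$C_i\cap C_j$. Theorem \ref{thm:torelli} gives a strict deformation
$(\phi,\omega_t)$. Let $\psi_t$ be a Moser isotopy with
$\psi_t^*\omega_t=\omega$. The divisors $\psi_t^{-1}(D)$ are
$\omega$-symplectic, and the symplectomorphism $\phi\psi_1$ takes the last of
them to $D'$. This proves (1).

The same use of Moser's theorem, applied to Lemma \ref{lem:orth}, shows that
every class contains an orthogonal divisor. The last assertion is the second
part of Theorem \ref{thm:torelli}.
\end{proof}

\section{Toric divisors and toric actions}\label{sec:toric}

Since $c_1^2=10-b_2$, a divisor with $k$ components is toric exactly when
$k=b_2+2$. By Delzant's theorem \cite{De}, toric $4$-manifolds up to equivalence
correspond to Delzant polygons up to $AGL(2,\Z)$; see also \cite{KKP}. The edges
give an orthogonal log Calabi-Yau divisor with $b_2+2$ components $C_i$, whose
classes generate $H_2$. The $i$-th edge has affine length $\omega(C_i)$, and the
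primitive inward normals satisfy $n_{i-1}+n_{i+1}=-[C_i]^2n_i$. Thus the polygon
is determined by the cyclic sequence $([C_i]^2,\omega(C_i))$.

\begin{lemma}\label{lem:polygon}
Every pair has $k\le b_2+2$. If equality holds, the components generate
$H_2(X;\Z)$, and their cyclic sequence is that of a Delzant polygon.
\end{lemma}

\begin{proof}
If $b_2=1$, then $k\le3$, with equality for three lines. These give a triangle.

If $b_2=2$, use the ruling of Proposition \ref{prop:ruled}, and let $n$ be the
number of vertical components. Each contains two nodes, and $D$ has at most $k$
nodes. So $2n\le k\le n+2$, whence $k\le4$. If $k=4$, then $D$ consists of two
fibers and two disjoint sections $C_1,C_3$. These generate $H_2$. Disjointness
gives $[C_3]=[C_1]-mF$ with $m=[C_1]^2$, so the sequence is that of a Hirzebruch
trapezoid.

If $b_2\ge3$, blow down as in Section \ref{sec:operations} and use induction. A
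toric blow-up preserves $k-b_2$ and a non-toric one lowers it. This proves the
inequality, and shows that in the case of equality the blow-up is toric. The
components then still generate $H_2$. The polygon is obtained by cutting a
corner of size $\omega(E)$ from the previous one. This is possible because the
two adjacent edges have lengths of the form $\omega(C)+\omega(E)>\omega(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Equivalent actions have symplectomorphic boundary divisors, so the map is well
defined. Equivalent divisors have the same cyclic sequence, so it is injective.

Given a toric divisor $D$, which we may take orthogonal, Lemma
\ref{lem:polygon} provides a toric manifold $(X',\omega',D')$ with the same
sequence. On each side the components generate the unimodular lattice $H_2$, and
they have the same intersection matrix and the same areas. So
$[C_i]\mapsto[C_i']$ defines a matching. By Theorem \ref{thm:torelli} it is
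induced by a symplectomorphism taking $D$ to $D'$. Pulling back the action
proves surjectivity.
\end{proof}

\end{document}
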